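# A short proof that the three-dimensional uniform spanning tree has few spanning clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angel, Croydon, Hernandez-Torres and Shiraishi proved that the number of spanning clusters of the uniform spanning tree of $\delta\mathbb Z^3$ in the unit cube is tight as $\delta\to0$. Their proof rests on the Beurling-type estimate of Sapozhnikov and Shiraishi for loop-erased random walk. We give a short proof that uses only Wilson's algorithm and textbook facts about simple random walk. The idea is to start the algorithm from random points. The proof also gives a stretched exponential tail in place of a polynomial one.

## 1. Introduction

Let $\mathcal U_\delta$ be the uniform spanning tree of $\delta\mathbb Z^3$. A *spanning cluster* is a connected component of the restriction of $\mathcal U_\delta$ to $[0,1]^3$ that comes within distance less than $\delta$ of both planes $\{x_1=0\}$ and $\{x_1=1\}$. Let $N_\delta$ be the number of spanning clusters.

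**Previous results.** Benjamini [2] proved that the analogous number is tight in dimension two (with one side of the square wired), and that its expectation diverges in dimensions four and higher. He left dimension three open. Angel, Croydon, Hernandez-Torres and Shiraishi [1, Theorems 1.1 and 3.1] settled it by proving
$$\mathbb P(N_\delta\ge M)\le C/M\qquad\text{for all }\delta,M>0.$$
I know of no other proof.

The main input to [1] is the Beurling-type estimate of Sapozhnikov and Shiraishi [10, Theorem 3.1]. It says that, with high probability, a loop-erased random walk is very likely to be hit by a simple random walk started from *any* point near it. Its proof uses Kozma's multiscale hitting lemma [5, Lemma 4.6] and an extension of that lemma to annuli not surrounding the starting point. Such estimates remain a standard tool for the three-dimensional tree; see for example [7].

We prove the following without them.

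**Theorem.** *There are constants $c,C>0$ such that, for all $\delta,M>0$,*
$$\mathbb P(N_\delta\ge M)\le C\exp(-cM^{1/11}).$$
*In particular, $\mathbb P(N_\delta\ge M)\le C'/M$, the laws of $N_\delta$ are tight, and every moment of $N_\delta$ is bounded uniformly in $\delta$.*

**What is new.** We replace the Beurling-type estimate by Lemma 1, which concerns one point at one scale and asks only for a constant probability. It follows from a symmetry and the Cauchy–Schwarz inequality.

So weak a statement suffices because it holds *whatever part of the tree has already been built*, provided the new branch starts at a random point. Its probability can therefore be boosted by plain repetition. We never need an individual branch to be easy to hit along its whole length, and we need no nets or nested boxes. The exponent $1/11$ is chosen for convenience.

**Borrowed ideas.** The symmetry in Lemma 1 is due to Lyons, Peres and Schramm [8]. Hutchcroft and Sousi [4, Theorem 3.1] used their method to bound the expected capacity of a loop-erased walk. Growing the tree from ever denser sets of points, and adding up the sizes of the new branches, goes back to Schramm [11]. It is also the outline of [1], where crossings of a branch are likewise bounded by crossings of a random walk. All of these arguments are proved below in the form we need.

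## 2. Notation and standard facts

Rescale to $\mathbb Z^3$, and put $n=\lfloor1/\delta\rfloor$ and $Q=\{0,\dots,n\}^3$. Then $N=N_\delta$ counts the components of the tree restricted to $Q$ that meet both $\{x_1=0\}$ and $\{x_1=n\}$. Since $N\le(n+1)^2$, we may assume $n\ge12$.

The letters $c,C$ denote positive absolute constants that may change from line to line. Let $B(x,r)=\{y\in\mathbb Z^3:|y-x|<r\}$. A *walk* is a simple random walk $X$ on $\mathbb Z^3$, and $\tau_A=\inf\{t\ge0:X_t\in A\}$. If $\tau_A=\infty$, then $X[0,\tau_A]$ means the whole path. We write $\mathrm{LE}$ for chronological loop erasure.

**Wilson's algorithm** [9, 12, 3]. The tree almost surely has one end, so each vertex $x$ is the start of a unique infinite simple path $\gamma_x$, its *ray*. Two rays coincide from their first common vertex on.

> **(W)** Condition on the rays of finitely many given vertices, and let $A$ be their union, possibly empty. Then $\gamma_x$, up to its first vertex in $A$, has the law of $\mathrm{LE}(X[0,\tau_A])$ for a walk $X$ from $x$.

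**Simple random walk** [6, Chapters 2, 4 and 6]. The process $|X_t-X_0|^2-t$ is a martingale. The return probabilities and the Green function $G(x,y)=\sum_{t\ge0}\mathbb P_x(X_t=y)$ satisfy
$$\mathbb P_0(X_t=0)\le \frac{C}{(1+t)^{3/2}},\qquad \frac{c}{1+|x-y|}\le G(x,y)\le\frac{C}{1+|x-y|}. \tag{1}$$

For a finite set $S$ and $v\in S$, let $e_S(v)$ be the probability that a walk from $v$ never returns to $S$. Put $\operatorname{cap}S=\sum_{v\in S}e_S(v)$. Decomposing at the last visit to $S$ gives
$$h_S(x):=\mathbb P_x(\tau_S<\infty)=\sum_{v\in S}G(x,v)e_S(v). \tag{2}$$

For a finitely supported measure $\mu$, write $\mu(f)=\sum_x\mu(x)f(x)$ and $\mathcal E(\mu)=\sum_{x,y}\mu(x)G(x,y)\mu(y)$. The kernel $G$ is symmetric and positive definite, and $\mathcal E(e_S)=\operatorname{cap}S$ because $h_S=1$ on $S$. So (2) and Cauchy–Schwarz give
$$\mu(h_S)\le\sqrt{\mathcal E(\mu)\operatorname{cap}S}. \tag{3}$$

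## 3. One branch from a random point

**Lemma 1.** *There are constants $p\in(0,1)$ and $K\ge4$ with the following property. Let $A\subseteq\mathbb Z^3$ be arbitrary, and let $y\in Q$ and $1\le r\le n$. Let $X$ be a walk started at a uniform point of $B(y,r)\cap Q$. Then, with probability at least $p$, the set $A'=A\cup\mathrm{LE}(X[0,\tau_A])$ satisfies*
$$\mathbb P_y\big(\text{an independent walk hits }A'\text{ before leaving }B(y,Kr)\big)\ge p. \tag{4}$$

*Proof.* Put $B=B(y,3r)$ and $S=A'\cap B$. We show that $\mathbb E\operatorname{cap}S\ge cr$, and then deduce (4).

*Symmetry.* Fix an integer $0\le s<r^2$. Condition on $X[0,s]$, and suppose that this path lies in $B\setminus A$. Let $(\lambda_0,\dots,\lambda_\ell)$ be its loop erasure, so that $\lambda_\ell=X_s$. Let $Y=X[s,\tau_A]$ be the continuation of the walk, and let $Y'$ be a conditionally independent copy of $Y$. Let $i$ and $i'$ be the least indices with $\lambda_i\in Y$ and $\lambda_{i'}\in Y'$.

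Since $Y$ avoids $\lambda_0,\dots,\lambda_{i-1}$, the vertices $\lambda_0,\dots,\lambda_i$ survive in $\mathrm{LE}(X[0,\tau_A])$, and so lie in $S$. By symmetry, $i'\le i$ with probability at least $1/2$, and in that case $Y'$ hits $S$. As $Y'$ is conditionally independent of $S$, this shows that
$$\mathbb E\,h_S(X_s)\ge\tfrac12\,\mathbb P\big(X[0,s]\subseteq B\setminus A\big). \tag{5}$$

Let $\nu$ be the uniform law on $B(y,r)\cap Q$. By Doob's inequality, $X[0,s]\subseteq B$ with probability at least $1-s/(2r)^2\ge3/4$. On that event, either $X[0,s]\subseteq B\setminus A$, or $X$ hits $A\cap B$. The latter has probability $\nu(h_{A\cap B})$, which is at most $\nu(h_S)$ because $A\cap B\subseteq S$. With (5), this gives
$$\tfrac34\le\mathbb E\big[\nu(h_S)+2h_S(X_s)\big]. \tag{6}$$

*Cauchy–Schwarz.* Put $t=\lceil r^2\rceil$ and $\mu=t^{-1}\sum_{s<t}\delta_{X_s}$. Since $|B(y,r)\cap Q|\ge cr^3$, (1) gives $\mathcal E(\nu)\le C/r$. It also gives
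$$\mathbb E\,G(X_s,X_{s+u})=\sum_{j\ge u}\mathbb P_0(X_j=0)\le C(1+u)^{-1/2},$$
so that $\mathbb E\,\mathcal E(\mu)\le Ct^{-1/2}\le C/r$. Average (6) over $s<t$, apply (3), and then apply Cauchy–Schwarz to the expectation:
$$\tfrac34\le\mathbb E\Big[\Big(\sqrt{\mathcal E(\nu)}+2\sqrt{\mathcal E(\mu)}\Big)\sqrt{\operatorname{cap}S}\Big]\le C\sqrt{\frac{\mathbb E\operatorname{cap}S}{r}}.$$
Thus $\mathbb E\operatorname{cap}S\ge cr$.

*Conclusion.* Given $S$, let $q$ be the probability that a walk from $y$ hits $S$ before leaving $B(y,Kr)$. By the strong Markov property, (1) and (2),
$$q\ge h_S(y)-\sup_{x\notin B(y,Kr)}h_S(x)\ge\Big(c-\frac{C}{K-3}\Big)\frac{\operatorname{cap}S}{r}.$$
Fix $K$ large enough that the bracket is positive. Then $\mathbb Eq\ge2p$ for an absolute constant $p>0$. Since $q\le1$, it follows that $\mathbb P(q\ge p)\ge p$. ∎

The random start matters. If $X$ started at $y$ and $A$ were a coordinate line through $y$, then $A'=A$, and (4) would fail for large $r$.

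## 4. Two bounds for a single ray

The *width* $w(S)$ of a set $S$ is the number of planes $\{x_1=j\}$ that meet $S\cap Q$. Width is monotone and subadditive.

For a walk $X$ started in $Q$ and a radius $R\ge1$, define *checkpoint times* by
$$\sigma_0=0,\qquad\sigma_{j+1}=\inf\{t>\sigma_j:X_t\in Q\setminus B(X_{\sigma_j},R)\},$$
with $\sigma_{j+1}=\infty$ if there is no such time or if $\sigma_j=\infty$. If $\sigma_j<\infty$, all visits to $Q$ during $[\sigma_j,\sigma_{j+1})$ lie in one ball of radius $R$. Hence
$$w\big(X[\sigma_j,\sigma_{j+1})\big)\le3R. \tag{7}$$

Let $z_1,z_2,\dots$ be independent uniform points of $Q$, independent of the tree, and put
$$T_m=\bigcup_{i\le m^{10}}\gamma_{z_i}.$$

**Lemma 2.** *For all $y\in Q$ and integers $m\ge1$,*
$$\mathbb P\big(w(\gamma_y\setminus T_m)>3Kn/m^2\big)\le Ce^{-cm}.$$

*Proof.* Put $r=n/m^3$. If $r<1$, then $|Q|\le m^9$, so $\mathbb P(y\notin T_m)\le(1-m^{-9})^{m^{10}}\le e^{-m}$. This suffices, since $y\in T_m$ implies $\gamma_y\subseteq T_m$. So assume $r\ge1$.

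Say that a set *guards* $x\in Q$ if a walk from $x$ hits it before leaving $B(x,Kr)$ with probability at least $p$. This property passes to larger sets.

Fix $x$, and reveal the points $z_i$ and their rays one at a time. Whatever has been revealed, the next point falls in $B(x,r)\cap Q$ with probability at least $c(r/n)^3=cm^{-9}$, and it is then uniform in that set. In that case, by (W) and Lemma 1, the enlarged union of rays guards $x$ with probability at least $p$. Therefore
$$\mathbb P(T_m\text{ does not guard }x)\le(1-cpm^{-9})^{m^{10}}\le e^{-cm}. \tag{8}$$

By (W), we may generate $\gamma_y\setminus T_m$ as a subset of $X[0,\tau)$, where $X$ is a walk from $y$ independent of $T_m$ and $\tau=\tau_{T_m}$. Take checkpoints with $R=Kr$. If $\tau\le\sigma_m$, then (7) gives $w(\gamma_y\setminus T_m)\le3Rm=3Kn/m^2$. If instead $\sigma_m<\tau$, one of the following happens.

- One of $X_{\sigma_0},\dots,X_{\sigma_{m-1}}$ is not guarded by $T_m$. These points depend only on $X$, so by (8) this has probability at most $me^{-cm}$.
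- All of these points are guarded, yet after each $\sigma_j$ with $j<m$ the walk leaves $B(X_{\sigma_j},R)$ without hitting $T_m$. Each exit occurs by time $\sigma_{j+1}$. By the strong Markov property, applied given $T_m$, this has probability at most $(1-p)^m$.

Adding the two bounds proves the lemma. ∎

**Lemma 3.** *For $y\in Q$, let $L_y$ be the largest number of vertex-disjoint subpaths of $\gamma_y$, each of width more than $n/4$. Then $\mathbb P(L_y>k)\le Ce^{-ck}$ for all $k\ge1$.*

*Proof.* By (W), write $\gamma_y=\mathrm{LE}(X)$ for a walk $X$ from $y$. Take checkpoints with $R=n/12$, and let $J$ be the number of finite checkpoint times. The loop erasure is a subsequence of $X$, so disjoint subpaths are visited during disjoint time intervals. By (7), the interval of a subpath of width more than $n/4$ contains a checkpoint time. Hence $L_y\le J$.

After each finite $\sigma_j$, the walk takes expected time at least $R^2$ to leave $B(X_{\sigma_j},R)$, by optional stopping. These periods are disjoint and are spent in $B(y,2n)$. So
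$$R^2\,\mathbb EJ\le\sum_{x\in B(y,2n)}G(y,x)\le Cn^2,$$
that is, $\mathbb EJ\le C$. By Markov's inequality there is an absolute integer $b$ with $\mathbb P_y(\sigma_b<\infty)\le1/2$ for every $y\in Q$. The walk is in $Q$ at each checkpoint time, so the strong Markov property gives $\mathbb P(J>jb)\le2^{-j}$ for all $j\ge1$. ∎

## 5. Proof of the theorem

Let $k$ be any integer large enough that $3K\sum_{m\ge k}m^{-2}\le1/4$. For $i>m^{10}$, the point $z_i$ is independent of the tree and $T_m$ jointly, so Lemma 2 applies with $y=z_i$. By Lemmas 2 and 3, outside an event of probability at most
$$\sum_{m\ge k}(m+1)^{10}Ce^{-cm}+k^{10}Ce^{-ck}\le C'e^{-c'k},$$
both of the following hold:

**(a)** $w(\gamma_{z_i}\setminus T_m)\le3Kn/m^2$ whenever $m\ge k$ and $m^{10}<i\le(m+1)^{10}$;

**(b)** $L_{z_i}\le k$ for all $i\le k^{10}$.

Also, almost surely every point of $Q$ appears among the $z_i$. We show that these facts imply $N\le k^{11}$.

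Let $x\in Q$. Since $\gamma_x\subseteq T_m$ for large $m$, the sets $\gamma_x\cap(T_{m+1}\setminus T_m)$ with $m\ge k$ cover $\gamma_x\setminus T_k$. If such a set is nonempty, its first vertex along $\gamma_x$ lies on some $\gamma_{z_i}$ with $m^{10}<i\le(m+1)^{10}$. From there on $\gamma_x$ follows $\gamma_{z_i}$, so the whole set lies in $\gamma_{z_i}\setminus T_m$. By (a),
$$w(\gamma_x\setminus T_k)\le\sum_{m\ge k}\frac{3Kn}{m^2}\le\frac n4\qquad\text{for every }x\in Q. \tag{9}$$

A spanning cluster contains a simple path of width $n+1$. This path is the union of initial segments of the rays from its two endpoints, so one of these segments has width more than $n/2$. By (9), the part of that segment in $T_k$ has width more than $n/4$. This part is a subpath of a single ray $\gamma_{z_i}$ with $i\le k^{10}$, namely any such ray containing its first vertex.

Distinct clusters give vertex-disjoint subpaths. So, by (b),
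$$N\le\sum_{i\le k^{10}}L_{z_i}\le k^{11}.$$

Thus $\mathbb P(N>k^{11})\le C'e^{-c'k}$ for all $k$ larger than an absolute constant. For large $M$, take $k$ to be the largest integer with $k^{11}<M$. The remaining values of $M$ are covered by increasing the constant. ∎
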